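\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dt}{\partial_t}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\Qb}{\overline Q}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\step}[1]{\medskip\noindent{\bf #1.}\quad}

\title{\bf Well-posedness for a reactive infiltration system\\ with hydrodynamic dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider reacting solutes and heat carried by a Darcy flow through a three-dimensional porous body whose porosity is changed by the reactions. The permeability depends on the porosity, the viscosity depends on the temperature, and the solutes spread according to the Bear--Scheidegger dispersion tensor, which is unbounded in the velocity. We prove that the initial/boundary-value problem has a unique global strong solution. No restriction is placed on the size of the data or on the contrasts of permeability and viscosity. The proof rests on a H\"older estimate for the dispersion equation that requires no bound on the velocity, but only continuity of the mobility in Darcy's law.
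\end{abstract}

\section{Problem setting}

The reaction-infiltration system
\begin{equation}\label{RI}
\begin{gathered}
u=-K(\phi)\nabla p,\qquad \dt\phi+\dv u=0,\\
\dt(\phi c)+\dv\bigl(cu-d(\phi)\nabla c\bigr)=r(c,\phi),\qquad \dt\phi=g(c,\phi),
\end{gathered}
\end{equation}
models a fluid that dissolves the rock through which it flows. The unknowns are the \emph{Darcy velocity} $u$, the \emph{pressure} $p$, the \emph{concentration} $c$ of a solute, and the \emph{porosity} $\phi$. The \emph{mobility} $K$ is the ratio of permeability to viscosity. Dissolution raises the mobility, a higher mobility attracts more fluid, and more fluid causes further dissolution. This feedback produces the fingers studied by Chadam, Hoff, Merino, Ortoleva \& Sen \cite{CHMOS}. Nevertheless, Chadam, Chen, Gianni \& Ricci \cite{CCGR} proved that a system of this type has a unique global classical solution.

In \eqref{RI} the diffusivity does not depend on the velocity. Except for very slow flows, however, solutes in a porous medium spread mainly by \emph{hydrodynamic dispersion}. Following Bear and Scheidegger \cite{Bear,Sche}, one accounts for this by replacing $d(\phi)$ with the tensor
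\begin{equation}\label{BS}
D(\phi,u)=d(\phi)I+|u|\Bigl(\alpha_T I+(\alpha_L-\alpha_T)\frac{u\otimes u}{|u|^2}\Bigr),
\end{equation}
where $\alpha_L,\alpha_T>0$ and $D(\phi,0)=d(\phi)I$. Models of hydrothermal systems and of wormhole formation in acidized carbonates combine dispersion with the permeability feedback (see, e.g., \cite{SL,PZB}). Applications also call for several solutes $c=(c_1,\dots,c_N)$, for buoyancy, and for a \emph{temperature} $\theta$, on which the viscosity depends strongly. We therefore study the following system in a bounded domain $\Omega\subset\R^3$:
\begin{gather}
u=-K(x,\theta,\phi)\bigl(\nabla p-G(x,c,\theta)\bigr),\label{darcy}\\
\dt\phi+\dv u=q-\psi\int_\Omega(q-\dt\phi),\label{mass}\\
\phi\,\dt c_i+u\cdot\nabla c_i-\dv\bigl(D(\phi,u)\nabla c_i\bigr)=f_i(x,t,c,\theta,\phi),\qquad i=1,\dots,N,\label{solute}\\
\sigma(\phi)\,\dt\theta+u\cdot\nabla\theta-\dv\bigl(\lambda(\phi)\nabla\theta\bigr)=h(x,t,c,\theta,\phi),\label{heat}\\
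\dt\phi=g(x,c,\theta,\phi).\label{poro}
\end{gather}
Here $G$ is the weight of the fluid per unit volume, $\sigma$ is the heat capacity, and $\lambda$ is the heat conductivity. Fluid is injected at the rate $q$. It is withdrawn with a profile $\psi$ of unit integral, at the total rate dictated by incompressibility. By \eqref{mass}, equation \eqref{solute} is the usual conservation law for the $i$-th solute when $f_i=q(c_i^{\rm in}-c_i)+r_i$, where $c_i^{\rm in}$ is the injected concentration and $r_i$ the reaction rate. With $\nu$ the outward normal on $\Gamma=\partial\Omega$, we impose
\begin{gather}
u\cdot\nu=\partial_\nu c_i=\partial_\nu\theta=0\quad\text{on }\Gamma,\label{bc}\\
c(0)=c_0,\qquad\theta(0)=\theta_0,\qquad\phi(0)=\phi_0.\label{ic}
\end{gather}
These are no-flux conditions, because $u\cdot\nu=0$ makes $\nu$ an eigenvector of $D(\phi,u)$.

The results known to us treat dispersion and permeability feedback separately. For evolving porosity without dispersion, besides \cite{CCGR}, strong solutions have been obtained locally in time or up to clogging; see \cite{SRFMK,GKR}. For reacting solutes in a prescribed flow, see \cite{BFPR}. For fixed porosity and the tensor \eqref{BS}, global weak solutions of the miscible displacement problem were constructed in \cite{Feng,CE}, while the error analysis of numerical methods assumes that a regular solution exists (see, e.g., \cite{LS}). Cl\'ement, van Duijn \& Li \cite{CDL} proved local existence for buoyancy-driven flow with dispersion in two dimensions, with constant mobility. They left global existence open, and Xu \cite{Xu} established it in that setting, by an argument based on an identity for $2\times2$ matrices. We know of no global regularity or uniqueness theorem in which the tensor \eqref{BS} is coupled to an evolving permeability.

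The difficulty is that the natural estimates form a circle. To bound $u$ by Schauder theory, one needs H\"older continuity of $\phi$, hence of $c$. To get H\"older continuity of $c$ from the De Giorgi--Nash theorem, one needs a bound on $D$, hence on $u$. Since $\dt\phi$ is bounded, the porosity is still continuous at a hypothetical first singular time. But solutions of elliptic equations with continuous coefficients may have gradients that are neither bounded nor in BMO \cite{JMV}.

We break the circle by bounding the oscillation of the velocity \emph{relative to its local size}. If the mobility is continuous, then on every small ball both $1+|u|$ and its reciprocal are controlled, in a high Lebesgue norm, by the average of $1+|u|$ over that ball. The average itself may be large and may vary wildly in time. We absorb it into the time variable, with a different clock for each ball, and then run De Giorgi's method. The outcome is a \emph{H\"older estimate for $c$ that involves no bound on $u$}. From it we deduce that \emph{problem \eqref{darcy}--\eqref{ic} has a unique global strong solution for data of any size}.

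One limitation should be stated at the outset. The dispersed quantities $c_i$ act on the mobility through $\phi$ and $\theta$, but they do not appear in $K$ itself. Thus our result does not cover Peaceman's model with a concentration-dependent viscosity, nor thermal dispersion combined with a temperature-dependent viscosity.

\section{Main results}

Let $\Omega\subset\R^3$ be bounded, connected and smooth, let $T>0$, and put $Q=\Omega\times(0,T)$. We write
\[
z=(c,\theta)\in\R^{N+1},\qquad S(c)=c_1+\dots+c_N,
\]
and $W^{2,1}_m(Q)=W^{1,m}(0,T;L^m(\Omega))\cap L^m(0,T;W^{2,m}(\Omega))$. The constitutive functions are defined for $(x,t)\in\Qb$, $z\in[0,\infty)^{N+1}$ and $\phi\in(0,1)$. We assume that
\begin{gather}
\begin{gathered}
K,\,G,\,f_i,\,h,\,g,\,d,\,\sigma,\,\lambda\ \text{ are Lipschitz continuous on compact sets},\\
K\text{ is symmetric and positive definite},\qquad d,\sigma,\lambda>0,
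\end{gathered}\label{H1}\\
q\in C^0(\Qb),\qquad \psi\in C^0(\Ob),\qquad \textstyle\int_\Omega\psi=1 .\label{H2}
\end{gather}
In particular, $K$ may degenerate or blow up as $\phi$ approaches $0$ or $1$. As for the reactions, we suppose that there are a constant $C_0>0$ and, for every $R>0$, a constant $C_R>0$ such that
\begin{align}
&f_i\ge0\ \text{ if }c_i=0,\qquad \textstyle\sum_i f_i\le C_0\,\phi\,S(c)\ \text{ if }S(c)\ge C_0,\label{H3}\\
&h\ge0\ \text{ if }\theta=0,\qquad h\le C_R\,\sigma(\phi)\,\theta\ \text{ if }S(c)\le R\text{ and }\theta\ge C_R,\label{H4}\\
&-C_R\,\phi\le g\le C_R(1-\phi)\ \text{ if }S(c)+\theta\le R.\label{H5}
\end{align}
The initial data $z_0=(c_0,\theta_0)$ and $\phi_0$ satisfy
\begin{equation}\label{H6}
z_0\in C^2(\Ob;[0,\infty)^{N+1}),\quad \partial_\nu z_0=0\text{ on }\Gamma,\quad
\phi_0\in W^{1,\infty}(\Omega),\quad 0<\phi_0<1\text{ in }\Ob .
\end{equation}

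By a \emph{strong solution} we mean a quadruple $(z,\phi,p,u)$ such that, for every $m<\infty$,
\begin{equation}\label{reg}
\begin{gathered}
z\in W^{2,1}_m(Q)^{N+1},\qquad \phi\in W^{1,\infty}(Q),\qquad c_i,\theta\ge0\ \text{ and }\ 0<\phi<1\ \text{ in }\Qb,\\
p\in L^\infty(0,T;W^{2,m}(\Omega)),\qquad \textstyle\int_\Omega p=0,\qquad u\in C^0(\Qb)^3\cap L^\infty(0,T;W^{1,m}(\Omega))^3,
\end{gathered}
\end{equation}
and such that \eqref{darcy}--\eqref{ic} hold almost everywhere. Recall that $W^{2,1}_m(Q)$ is compactly embedded in $C^0([0,T];C^1(\Ob))$ if $m>5$. Thus $\nabla z$ is bounded for every strong solution.

\begin{theorem}\label{T:ex}
Under assumptions \eqref{H1}--\eqref{H6}, problem \eqref{darcy}--\eqref{ic} has a strong solution on $[0,T]$.
\end{theorem}

\begin{theorem}\label{T:un}
Assume \eqref{H1}--\eqref{H2}. Any two strong solutions, possibly with different initial data, satisfy
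\begin{multline*}
\|z^1-z^2\|_{L^\infty(0,T;L^2)\cap L^2(0,T;H^1)}+\|\phi^1-\phi^2\|_{L^\infty(0,T;L^2)}+\|u^1-u^2\|_{L^\infty(0,T;L^2)}\\
\le C\bigl(\|z_0^1-z_0^2\|_{L^2}+\|\phi_0^1-\phi_0^2\|_{L^2}\bigr),
\end{multline*}
where $C$ depends on the solutions only through their norms in \eqref{reg} and the distance of $\phi^1,\phi^2$ from $\{0,1\}$. In particular, the strong solution is unique.
\end{theorem}

\begin{remark}
For acidization one may take $N=1$, the Kozeny--Carman mobility
\[
K=\frac{K_0(x)}{\mu(\theta)}\,\frac{\phi^3}{(1-\phi)^2},
\]
and
\[
g=k(\theta)(1-\phi)c,\qquad f_1=q(c^{\rm in}-c)-\beta_1g,\qquad h=q(\theta^{\rm in}-\theta)+\beta_2g .
\]
Our assumptions hold if $K_0$ is Lipschitz continuous, symmetric and positive definite, $\mu>0$ and $k\ge0$ are locally Lipschitz continuous, $q,c^{\rm in},\theta^{\rm in}\ge0$ are Lipschitz continuous, $\beta_1,\beta_2\ge0$, and $\inf\sigma>0$. The choice $g=0$ gives thermohaline convection with an arbitrary viscosity law $\mu(\theta)$. Mass-conserving reactions of any order among the solutes are compatible with \eqref{H3}.
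\end{remark}

\begin{remark}
Condition \eqref{H5} only keeps the porosity away from $0$ and $1$. Without it, one can multiply $g$ by cutoff functions of $\phi$ and patch the resulting solutions together by Theorem~\ref{T:un}. The strong solution then exists as long as $\phi$ stays in a compact subset of $(0,1)$. In other words, clogging and complete dissolution are the only possible forms of breakdown.
\end{remark}

Our third result is the linear estimate on which Theorem~\ref{T:ex} rests. Let $M\ge1$. We call $u$ an \emph{$M$-Darcy field with mobility $K$} if $u=-(K\nabla p+F)$, where $p\in H^1(\Omega)$, $K=K(x)$ is measurable and symmetric, and
\begin{equation}\label{Dfield}
M^{-1}I\le K\le MI,\qquad |F|\le M,\qquad |\dv u|\le M\ \text{ in }\Omega,\qquad u\cdot\nu=0\ \text{ on }\Gamma .
\end{equation}
We consider functions $v\in C^0(\Qb)\cap H^1(Q)$ such that, for a.a.\ $t\in(0,T)$,
\begin{equation}\label{lin}
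\int_\Omega(a\,\dt v+u\cdot\nabla v-f)\,\zeta+\int_\Omega A\nabla v\cdot\nabla\zeta=0\qquad\text{for all }\zeta\in H^1(\Omega).
\end{equation}
The matrix $A$ is measurable and symmetric, and we suppose that
\begin{equation}\label{linH}
\begin{gathered}
M^{-1}\le a\le M,\qquad |\dt a|,\ |f|,\ |v|\le M,\\
v(0)\in C^2(\Ob),\qquad |\Delta v(0)|\le M,\qquad \partial_\nu v(0)=0 .
\end{gathered}
\end{equation}

\begin{theorem}\label{T:ho}
There is $\eps_0>0$, depending only on $M$ and $\Omega$, with the following property. Let $u\in L^\infty(Q)^3$, let $u(t)$ be an $M$-Darcy field with mobility $K(\cdot,t)$ for a.a.\ $t$, and let \eqref{lin}--\eqref{linH} hold. Assume either that
\begin{itemize}
\item[\rm(i)] $M^{-1}I\le A\le MI$, or that
\item[\rm(ii)] $M^{-1}(1+|u|)I\le A\le M(1+|u|)I$ and, for some $r_0>0$ and a.a.\ $t$,
\begin{equation}\label{smallosc}
|K(x,t)-K(y,t)|\le\eps_0\qquad\text{whenever }|x-y|\le r_0 .
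\end{equation}
\end{itemize}
Then $\|v\|_{C^\alpha(\Qb)}\le C$, where $\alpha\in(0,1)$ and $C$ depend only on $M$, $\Omega$ and, in case {\rm(ii)}, $r_0$.
\end{theorem}

The boundedness of $u$ only serves to make all integrals finite; its $L^\infty$ norm does not enter the estimate. No regularity in time is required of $u$, $K$ or $A$. Case (i) is a variant of known results on equations with critical divergence-free drifts (see \cite{NU}), and we include it because it needs no separate proof. The new part is (ii).

Sections \ref{S:ex} and \ref{S:un} contain the proofs of Theorems \ref{T:ex} and \ref{T:un}. Theorem~\ref{T:ho} is proved in Section~\ref{S:ho}, which is independent of the other two. We write $\|\cdot\|_m$ for the $L^m$ norm in the space variables and $\fint$ for a mean value. The letter $C$ denotes positive constants whose value may vary; what they depend on is specified in each section.

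\section{Existence}\label{S:ex}

We truncate the nonlinearities and decouple the equations by a time delay, a device used in \cite{CGPS} for a Cahn--Hilliard system. Theorem~\ref{T:ho} then gives estimates that are uniform in the delay. We need three standard facts about linear problems.

\smallskip\noindent(a) \emph{Elliptic regularity} (see, e.g., \cite{Lieb}). Let $u$ be an $M$-Darcy field with $\int_\Omega p=0$ and $K,F\in C^\alpha(\Ob)$, $0<\alpha<1$. Then, for $2\le m<\infty$,
\begin{equation}\label{ell}
\|\nabla p\|_{C^\alpha(\Ob)}\le C,\qquad
\|p\|_{W^{2,m}(\Omega)}+\|\nabla u\|_m\le C\bigl(1+\|\nabla K\|_m+\|\nabla F\|_m\bigr),
\end{equation}
where $C$ depends only on $\Omega$, $M$, $m$, $\alpha$ and the $C^\alpha$ norms of $K$ and $F$. The first bound is Schauder's estimate. To get the second, one flattens the boundary, applies the $W^{1,m}$ estimate for continuous coefficients to tangential difference quotients of $p$, and reads the remaining second derivative from the equation. The right-hand side is linear in $\nabla K$ because $\nabla p$ is bounded.

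\smallskip\noindent(b) \emph{Parabolic regularity} (see \cite[Ch.~IV, \S9]{LSU} and \cite{DHP}). Let $m>5$, let $a>0$ and the positive definite matrix $A$ be continuous on $\Qb$, let $b,f\in L^m(Q)$, and let $v_0\in C^2(\Ob)$ with $\partial_\nu v_0=0$. Then the problem
\[
a\,\dt v-A:\nabla^2v+b\cdot\nabla v=f,\qquad \partial_\nu v=0,\qquad v(0)=v_0
\]
has a unique solution in $W^{2,1}_m(Q)$. If $b=0$, then
\begin{equation}\label{par}
\|v\|_{W^{2,1}_m(Q)}\le C\bigl(\|f\|_{L^m(Q)}+\|v_0\|_{C^2(\Ob)}\bigr),
\end{equation}
and $C$ depends on $a$ and $A$ only through their upper and lower bounds and their moduli of continuity.

\smallskip\noindent(c) \emph{Comparison.} Let $a$ and $A$ be as in (b), let $\dt a$ and $u$ be bounded, and let $v\in H^1(Q)$ satisfy \eqref{lin}. If $v(0)\le0$ and $f\le Cv$ on $\{v>0\}$, then $v\le0$. This follows by taking $\zeta=v^+$ and using Gronwall's lemma.

\step{Truncation} Set
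\[
S_*=\max\{C_0,\max S(c_0)\},\quad R_1=S_*e^{C_0T},\quad
\theta_*=\max\{C_{R_1},\max\theta_0\},\quad R_2=\theta_*e^{C_{R_1}T}.
\]
With $c^+=(c_1^+,\dots,c_N^+)$, define the Lipschitz map
\[
\Pi(c,\theta)=\Bigl(\frac{R_1\,c^+}{\max\{R_1,S(c^+)\}},\ \min\{\theta^+,R_2\}\Bigr),
\]
and replace $z$ by $\Pi z$ in the arguments of $K,G,f_i,h,g$. We keep the same names for the modified functions. By \eqref{H5} with $R=R_1+R_2$, for any continuous $z$ equation \eqref{poro} has a unique solution on $[0,T]$, and
\[
\phi\ge\phi_0\,e^{-C_RT},\qquad 1-\phi\ge(1-\phi_0)\,e^{-C_RT}.
\]
Thus $\phi$ takes values in a fixed compact subinterval of $(0,1)$. For such $\phi$ and all $z\in\R^{N+1}$, the functions in \eqref{H1} are bounded and Lipschitz continuous, and $K,d,\sigma,\lambda$ have positive lower bounds. The tensor $D$ is \emph{not} truncated.

We write \eqref{solute}--\eqref{heat} in the common form
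\begin{equation}\label{common}
a_i\,\dt z_i+u\cdot\nabla z_i-\dv(A_i\nabla z_i)=f_i,\qquad i=1,\dots,N+1,
\end{equation}
where $(a_i,A_i)=(\phi,D(\phi,u))$ for $i\le N$, and $(a_{N+1},A_{N+1},f_{N+1})=(\sigma(\phi),\lambda(\phi)I,h)$.

\step{Approximation} For $\tau=T/n$, $n\in\mathbb N$, let $\hat z(t)=z(t-\tau)$ if $t\ge\tau$, and $\hat z(t)=z_0$ otherwise. The \emph{delayed problem} is the truncated problem with $\hat z$ in place of $z$ in the arguments of $K,G,f_i,h,g$.

\begin{lemma}
The delayed problem has a solution in the function spaces listed in \eqref{reg}.
\end{lemma}

\begin{proof}
Suppose that $z$ is known on $[0,j\tau]$ for some $0\le j<n$. Then $\hat z$ is known on $[0,(j+1)\tau]$ and is continuous with values in $C^1(\Ob)$. On this interval, \eqref{poro} determines $\phi$, which is Lipschitz continuous in $(x,t)$.

Next, \eqref{mass} prescribes for $\dv u$ a continuous function with zero mean, so that $p$ and $u$ are determined by the Lax--Milgram lemma. By (a), with $F=-KG$, they are bounded in $W^{2,m}(\Omega)$ and $W^{1,m}(\Omega)$, respectively, for every $m$. Subtracting the pressure equations at two times gives
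\begin{equation}\label{timecont}
\|u(t)-u(t')\|_2\le C\bigl(\|K(t)-K(t')\|_\infty+\|F(t)-F(t')\|_\infty+\|\dv u(t)-\dv u(t')\|_\infty\bigr).
\end{equation}
By interpolation, $u$ is continuous in $(x,t)$.

The tensor $D$ is locally Lipschitz continuous in $(\phi,u)$, since $D-dI$ is positively homogeneous of degree one and smooth for $u\ne0$. Hence $a_i$ and $A_i$ are continuous, and $u-\dv A_i\in L^m$ for every $m$. By (b), the linear equations \eqref{common} have unique solutions on $[0,(j+1)\tau]$, and these extend the previous ones.
\end{proof}

In the following estimates all constants, and all H\"older exponents, are independent of $\tau$.

\step{First a priori estimate} Since $|f_i|\le C_1a_i$ for some constant $C_1$, we may apply (c) to $\pm z_i-\|z_0\|_\infty-C_1t$. Therefore
\[
|z|+|\dt\phi|+|\dv u|\le C\quad\text{in }Q .
\]
We can now fix, once and for all, a constant $M$ such that $|\dt\phi|\le M$, each $u(t)$ is an $M$-Darcy field, and each equation \eqref{common} satisfies \eqref{linH}. We also arrange that $M^{-1}\le\lambda(\phi)\le M$ and
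\[
M^{-1}(1+|u|)I\le D(\phi,u)\le M(1+|u|)I .
\]
Let $\eps_0$ be the corresponding number in Theorem~\ref{T:ho}.

\step{Second a priori estimate} Theorem~\ref{T:ho}(i) applies to the temperature, whatever the regularity of the mobility. Hence, for some $\alpha>0$,
\begin{equation}\label{thetaH}
\|\theta\|_{C^\alpha(\Qb)}+\|\hat\theta\|_{C^\alpha(\Qb)}\le C .
\end{equation}

\step{Third a priori estimate} Let $L_K$ be the Lipschitz constant of $K$ with respect to $\phi$. Choose $t_*>0$ such that $T/t_*$ is an integer and
\[
2L_KM\,t_*\le\eps_0/2,
\]
and put $T_k=kt_*$. We show by induction on $k$ that $c$ is bounded in some H\"older space on $\Ob\times[0,T_k]$. For $k=0$ this follows from \eqref{H6}.

Assume the claim for some $k$ with $T_k<T$. By \eqref{thetaH}, $\hat z$ obeys a H\"older bound on $\Ob\times[0,T_k]$. We subtract the equations \eqref{poro} at two points and apply Gronwall's lemma, which gives $|\phi(x,t)-\phi(y,t)|\le C|x-y|^\alpha$ for $t\le T_k$ and some $\alpha>0$. As $|\dt\phi|\le M$, it follows that
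\[
|\phi(x,t)-\phi(y,t)|\le C|x-y|^\alpha+2Mt_*\qquad\text{for }t\le T_{k+1}.
\]
Using \eqref{thetaH} once more, we see that the mobility $K(x,t)=K(x,\hat\theta(x,t),\phi(x,t))$ satisfies
\[
|K(x,t)-K(y,t)|\le C|x-y|^\alpha+\eps_0/2\qquad\text{for }t\le T_{k+1}.
\]
Thus \eqref{smallosc} holds on $(0,T_{k+1})$ with some $r_0$ independent of $\tau$, and Theorem~\ref{T:ho}(ii) proves the claim for $k+1$.

The radius $r_0$ may decrease from one step to the next, but $t_*$ does not, because $\eps_0$ is independent of $r_0$. After finitely many steps we obtain, for some $\alpha\in(0,1)$,
\begin{equation}\label{allH}
\|z\|_{C^\alpha(\Qb)}+\|\hat z\|_{C^\alpha(\Qb)}+\|\phi\|_{C^\alpha(\Qb)}\le C .
\end{equation}

\step{Fourth a priori estimate} By \eqref{allH} and \eqref{ell},
\[
\sup_{0\le t\le T}\|u(t)\|_{C^\alpha(\Ob)}\le C .
\]
Interpolating between this bound and \eqref{timecont}, we find that $u$ has a modulus of continuity on $\Qb$ that is independent of $\tau$. Consequently, the coefficients $a_i$ and $A_i$ are uniformly bounded, uniformly positive, and equicontinuous.

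\step{Fifth a priori estimate} Fix $m>5$. From \eqref{poro} and Gronwall's lemma,
\[
|\nabla\phi(x,t)|\le C\Bigl(1+\int_0^t|\nabla\hat z(x,s)|\,ds\Bigr).
\]
Together with \eqref{ell}, this yields
\[
\|\nabla\phi\|_{L^{2m}(Q)}+\|\nabla u\|_{L^{2m}(Q)}+\|\nabla A_i\|_{L^{2m}(Q)}\le C\bigl(1+\|\nabla z\|_{L^{2m}(Q)}\bigr).
\]
We write \eqref{common} as $a_i\dt z_i-A_i:\nabla^2z_i=f_i+(\dv A_i-u)\cdot\nabla z_i$ and deduce from \eqref{par} that
\begin{equation}\label{quad}
\|z\|_{W^{2,1}_m(Q)}\le C\bigl(1+\|\nabla z\|_{L^{2m}(Q)}^2\bigr).
\end{equation}
To absorb the last term, we use the Gagliardo--Nirenberg inequality \cite{Nir}
\[
\|\nabla v\|_{2m}^2\le C\|v\|_\infty\|v\|_{W^{2,m}(\Omega)} .
\]
Let $\eta\in(0,1)$. By \eqref{allH}, extension and mollification of $z(t)$ give a function $z^\eta(t)$ with $\|z(t)-z^\eta(t)\|_\infty\le\eta$ and $\|z^\eta(t)\|_{C^2(\Ob)}\le C(\eta)$. Taking $v=z(t)-z^\eta(t)$, we get
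\[
\|\nabla z(t)\|_{2m}^2\le C\eta\,\|z(t)\|_{W^{2,m}(\Omega)}+C(\eta).
\]
We take the $L^m(0,T)$ norm of both sides, insert the result in \eqref{quad}, and choose $\eta$ small. Hence
\[
\|z\|_{W^{2,1}_m(Q)}\le C\qquad\text{for every }m<\infty,
\]
with $C$ depending on $m$. In particular, $\nabla z$ and $\nabla\phi$ are uniformly bounded. By \eqref{ell}, $p$ and $u$ are then bounded in the spaces listed in \eqref{reg}.

\step{Conclusion} Along a sequence $\tau\to0$, the delayed solutions converge weakly, or weakly star, in the Sobolev spaces of \eqref{reg}. Moreover, $z$, $\nabla z$, $\phi$ and $u$ converge uniformly, and $\hat z$ has the same uniform limit as $z$ by \eqref{allH}. This suffices to pass to the limit in the weak form of all equations. The limit solves the truncated problem.

It remains to remove the truncation, which we do by means of (c). Where $c_i<0$ we have $f_i\ge0$ by \eqref{H3}; hence $c_i\ge0$. Likewise $\theta\ge0$. All the equations \eqref{solute} involve the same operator, so that $v=S(c)-S_*e^{C_0t}$ satisfies, on the set $\{v>0\}$,
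\[
\phi\,\dt v+u\cdot\nabla v-\dv(D\nabla v)\le C_0\phi\min\{S(c),R_1\}-C_0\phi\,S_*e^{C_0t}\le C_0v .
\]
Thus $S(c)\le R_1$. The same argument, applied to $\theta-\theta_*e^{C_{R_1}t}$ with \eqref{H4} in place of \eqref{H3}, gives $\theta\le R_2$. Therefore $\Pi z=z$, and Theorem~\ref{T:ex} follows.\qed

\section{Uniqueness}\label{S:un}

We prove Theorem~\ref{T:un}. Let $z,\phi,p,u$ denote the differences of the two solutions. Constants may depend on the solutions in the way described in the statement. Both solutions take values in a compact set on which the constitutive functions are Lipschitz continuous, and $u^j$, $\nabla p^j$, $\nabla z^j$, $\dt\phi^j$ are bounded for $j=1,2$.

By \eqref{poro} and \eqref{mass},
\begin{equation}\label{u1}
\|\dt\phi\|_2+\|\dv u\|_2\le C\bigl(\|z\|_2+\|\phi\|_2\bigr).
\end{equation}
By \eqref{darcy}, $|u+K^1\nabla p|\le C(|z|+|\phi|)$. Since $\int_\Omega u\cdot\nabla p=-\int_\Omega p\dv u$, Poincar\'e's inequality gives
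\begin{equation}\label{u2}
\|p\|_{H^1(\Omega)}+\|u\|_2\le C\bigl(\|z\|_2+\|\phi\|_2\bigr).
\end{equation}
In the notation \eqref{common}, the difference $z_i$ satisfies
\begin{multline*}
a_i^1\dt z_i-\dv\bigl(A_i^1\nabla z_i+(A_i^1-A_i^2)\nabla z_i^2\bigr)\\
=f_i^1-f_i^2-u^1\cdot\nabla z_i-u\cdot\nabla z_i^2-(a_i^1-a_i^2)\,\dt z_i^2,
\end{multline*}
where superscripts label the solutions. The flux under the divergence has zero normal component. We multiply by $z_i$ and integrate over $\Omega$. By \eqref{u2}, $\|A_i^1-A_i^2\|_2\le C(\|z\|_2+\|\phi\|_2)$. For every $\eta>0$, the contribution of the last term is at most
\[
C\|\phi\|_2\,\|\dt z^2\|_3\,\|z\|_6\le\eta\|z\|_{H^1(\Omega)}^2+C(\eta)\|\dt z^2\|_3^2\,\|\phi\|_2^2 .
\]
All other terms are handled directly by Young's inequality. Summing over $i$ and using \eqref{u1}, we arrive at
\[
\frac{d}{dt}\int_\Omega\Bigl(\sum_ia_i^1|z_i|^2+|\phi|^2\Bigr)+\frac1C\|\nabla z\|_2^2
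\le C\bigl(1+\|\dt z^2\|_3^2\bigr)\bigl(\|z\|_2^2+\|\phi\|_2^2\bigr).
\]
The first factor on the right is integrable in time. Gronwall's lemma and \eqref{u2} complete the proof.\qed

\section{H\"older continuity}\label{S:ho}

This section contains the proof of Theorem~\ref{T:ho}. Unless otherwise stated, constants depend only on $M$ and $\Omega$. We start with a bound that holds for every Darcy field.

\begin{lemma}\label{L:morrey}
If $u$ is an $M$-Darcy field, then, for $x\in\Ob$ and $0<r\le1$,
\begin{equation}\label{morrey}
\int_{\Omega\cap B_r(x)}\bigl(|\nabla p|^2+|u|^2\bigr)\le Cr .
\end{equation}
\end{lemma}

\begin{proof}
The pressure satisfies
\begin{equation}\label{press}
\int_\Omega(K\nabla p+F)\cdot\nabla\zeta=\int_\Omega\zeta\dv u\qquad\text{for all }\zeta\in H^1(\Omega).
\end{equation}
We may assume that $p$ has zero mean. As $F$ and $\dv u$ are bounded, the De Giorgi--Stampacchia estimate gives $|p|\le C$. Let $\chi$ be a cutoff function equal to $1$ on $B_r(x)$ and supported in $B_{2r}(x)$, with $|\nabla\chi|\le 2/r$. The choice $\zeta=p\chi^2$ yields $\int_\Omega\chi^2|\nabla p|^2\le C\int_\Omega(|\nabla\chi|^2+\chi^2)\le Cr$.
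\end{proof}

\step{Reduction to an interior estimate} For $t<0$ we set
\[
v=v(0),\quad a=a(0),\quad f=-\Delta v(0),\quad A=K=I,\quad p=0,\quad u=F=0 .
\]
The equation and the bounds on its coefficients then hold on $(-\infty,T]$, so the initial time needs no special treatment.

By compactness, it suffices to prove a H\"older bound near each point of $\Ob$. We treat a boundary point; interior points are handled in the same way, without flattening or reflection. After a rigid motion, $\Omega$ is locally given by $x_3>\Phi(x_1,x_2)$, with $\Phi$ smooth. The map $x\mapsto(x_1,x_2,x_3-\Phi(x_1,x_2))$ has a smooth Jacobian matrix $J$ with $\det J=1$. It preserves the form of \eqref{lin} and \eqref{press}, provided that $u,F,K,A$ are replaced by $Ju$, $JF$, $JKJ^T$, $JAJ^T$. The constant $M$ is multiplied by a factor depending only on $\Omega$. In case (ii), the new mobility oscillates by at most $C(\eps_0+r)$ on balls of radius $r\le r_0/C$.

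We return to the old notation and write $B_r^+(x)=B_r(x)\cap\{x_3>0\}$. We may thus work in a half-ball $B_{4R}^+=B_{4R}^+(0)$, with $R\le1$ depending only on $\Omega$. Given any $\eps>0$ depending only on $M$ and $\Omega$, we can choose $\eps_0=\eps/(2C)$ and then decrease $r_0$, so that in case (ii) we have $r_0\le R$ and
\begin{equation}\label{flatosc}
|K(x,t)-K(y,t)|\le\eps\qquad\text{for }x,y\in B_{4R}^+\text{ with }|x-y|\le2r_0 .
\end{equation}

Finally, let $\mathcal R=\operatorname{diag}(1,1,-1)$. We extend $v,a,f$ evenly across $\{x_3=0\}$, and set $u(x)=\mathcal Ru(\mathcal Rx)$ and $A(x)=\mathcal RA(\mathcal Rx)\mathcal R$ for $x_3<0$. Because of the no-flux conditions, $\dv u$ remains bounded and
\begin{equation}\label{interior}
a\,\dt v+u\cdot\nabla v-\dv(A\nabla v)=f\qquad\text{weakly in }B_{4R}\times(-\infty,T).
\end{equation}
The bound for $u$ in \eqref{morrey} persists on full balls.

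\step{The speed as a weight} The next lemma is the heart of the matter. It concerns a fixed time, which we omit from the notation. We use Campanato's comparison method \cite{Camp} and, as in the regularity theory of the $p$-Laplacian (see \cite{DiB}), we measure the oscillation of the gradient against its mean. We also need the following theorem of John and Str\"omberg \cite{John,Stro}.

\smallskip\noindent\emph{There is a constant $C_*$ with this property. Let $w$ be measurable on a cube $P_0\subset\R^3$, let $\lambda_0>0$, and suppose that for each subcube $P\subset P_0$ there is a number $w_P$ such that $|\{x\in P:|w-w_P|>\lambda_0\}|\le|P|/4$. Then}
\begin{equation}\label{JS}
|\{x\in P_0:|w-w_{P_0}|>s\}|\le C_*\,e^{-s/(C_*\lambda_0)}|P_0|\qquad\text{\emph{for all }}s>0 .
\end{equation}

\begin{lemma}\label{L:weight}
There is $\eps>0$, depending only on $M$ and $\Omega$, such that \eqref{flatosc} implies
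\begin{equation}\label{weight}
\fint_{B_r(x_0)}(1+|u|)^{12}\ \fint_{B_r(x_0)}(1+|u|)^{-12}\le C\qquad\text{for }x_0\in B_R,\ 0<r\le r_1 .
\end{equation}
The radius $r_1\in(0,R]$ depends only on $M$, $\Omega$ and $r_0$.
\end{lemma}

\begin{proof}
Fix $x\in\overline{B_{2R}^+}$. For $r\le r_0$ put
\[
\xi(r)=\fint_{B_r^+(x)}\nabla p,\qquad e(r)=\Bigl(\fint_{B_r^+(x)}|\nabla p-\xi(r)|^2\Bigr)^{1/2}.
\]

\emph{Comparison with constant coefficients.} Let $\bar K$ be the mean of $K$ over $B_r^+(x)$, and let $H$ be the space of functions in $H^1(B_r^+(x))$ that vanish on the spherical part of the boundary. Define $\bar p\in p+H$ by requiring that $\int\bar K\nabla\bar p\cdot\nabla\zeta=0$ for all $\zeta\in H$. We subtract this identity from \eqref{press}, take $\zeta=p-\bar p$, and use \eqref{flatosc} and Poincar\'e's inequality. The result is
\begin{equation}\label{compar}
\Bigl(\fint_{B_r^+(x)}|\nabla p-\nabla\bar p|^2\Bigr)^{1/2}\le C\bigl(\eps\,e(r)+\eps|\xi(r)|+1\bigr).
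\end{equation}
For $i=1,2$, the function $\partial_i\bar p-\xi_i(r)$ solves the same constant-coefficient equation as $\bar p$, with the same homogeneous conormal condition on the flat part of the boundary, if there is one. We apply the standard gradient estimate to these two functions and recover $\partial_3^2\bar p$ from the equation. This gives
\[
\sup_{B_{r/2}^+(x)}|\nabla^2\bar p|\le\frac Cr\Bigl(\fint_{B_r^+(x)}|\nabla\bar p-\xi(r)|^2\Bigr)^{1/2}.
\]
Together with \eqref{compar}, this shows that, for $0<\kappa\le1/2$,
\[
e(\kappa r)\le C\kappa\,e(r)+C\kappa^{-3/2}\bigl(\eps\,e(r)+\eps|\xi(r)|+1\bigr).
\]
We fix $\kappa$ so that $C\kappa\le1/8$. Then there is a constant $C_2\ge1$ such that
\begin{equation}\label{rec}
e(\kappa r)\le\tfrac18e(r)+C_2\bigl(\eps\,e(r)+\eps|\xi(r)|+1\bigr),\qquad |\xi(\kappa r)-\xi(r)|\le C_2\,e(r).
\end{equation}
The second inequality is just the Cauchy--Schwarz inequality.

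\emph{Smallness of the relative oscillation.} Fix $\delta>0$ with
\begin{equation}\label{delta}
\delta\le\frac1{4C_2},\qquad \delta\le\frac1{96},\qquad 26\,C_*\sqrt\delta\le1,
\end{equation}
and set
\[
\eps=\frac\delta{8C_2},\qquad \Lambda=\frac1\eps,\qquad \beta(r)=\Lambda+|\xi(r)| .
\]
The large constant $\Lambda$ absorbs the contribution of $F$, which need not be small. Indeed, \eqref{rec} becomes
\[
e(\kappa r)\le\tfrac14e(r)+\tfrac\delta8\beta(r),\qquad \beta(\kappa r)\ge\beta(r)-C_2\,e(r),
\]
and therefore
\begin{equation}\label{contr}
e(\kappa r)-\delta\beta(\kappa r)\le\bigl(\tfrac14+\delta C_2\bigr)e(r)-\tfrac78\delta\beta(r)\le\tfrac12\bigl(e(r)-\delta\beta(r)\bigr).
\end{equation}
Any $r\le r_0$ can be written as $r=\kappa^j\rho$ with $\kappa r_0<\rho\le r_0$. By Lemma~\ref{L:morrey}, $e(\rho)\le C/r_0$. Iteration of \eqref{contr} thus gives $e(r)\le\delta\beta(r)+2^{-j}C/r_0$. Since $\beta\ge1$, there is $r_1\le r_0/2$, independent of $x$, such that
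\begin{equation}\label{rel}
e(r)\le2\delta\,\beta(r)\qquad\text{for }r\le2r_1 .
\end{equation}
Note that we claim no upper bound for $\beta(r)$ as $r\to0$.

\emph{Passage to the logarithm.} Let $W=\Lambda+|\nabla p|$, extended evenly across $\{x_3=0\}$. By \eqref{rel}, the mean of $|W/\beta(r)-1|^2$ over $B_r^+(x)$ is at most $4\delta^2$. By Chebyshev's inequality, $|W/\beta(r)-1|\le\sqrt\delta$ outside a set of measure at most $4\delta|B_r^+(x)|$. The lower part of $B_r(x)$ is reflected into $B_r^+(x)$. Hence
\[
\bigl|\{y\in B_r(x):|\log W(y)-\log\beta(r)|>2\sqrt\delta\}\bigr|\le8\delta\,|B_r(x)|\qquad\text{for }r\le2r_1 .
\]
By symmetry, such an estimate holds for every center $x\in B_{2R}$.

Now let $x_0\in B_R$ and $r\le r_1$, and let $P_0$ be a cube circumscribed about $B_r(x_0)$. The ball circumscribed about a subcube $P\subset P_0$ has its center in $B_{2R}$, radius at most $2r_1$, and volume at most $3|P|$. As $24\delta\le1/4$, we can apply \eqref{JS} to $w=\log W$ with $\lambda_0=2\sqrt\delta$. By \eqref{delta}, the right-hand side of \eqref{JS} is at most $C_*e^{-13s}|P_0|$. Therefore $\fint_{P_0}e^{12|w-w_{P_0}|}\le C$, and
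\[
\fint_{P_0}W^{12}\ \fint_{P_0}W^{-12}\le C .
\]
Since $C^{-1}W\le1+|u|\le CW$, this proves \eqref{weight}.
\end{proof}

\step{Reduction of the oscillation} We next treat a normalized equation. The argument follows De Giorgi's scheme \cite[Ch.~II]{LSU}, with integrability of the weight and of its reciprocal in place of uniform ellipticity, as in \cite{Trud}. As in \cite{CGPS}, level sets are measured by the $L^2_tL^4_x$ norm of their characteristic functions.

\begin{lemma}\label{L:osc}
For every $L\ge1$ there are $s_*,\eta\in(0,1)$ with the following property. Let $a,A,b,f,w$ be bounded and measurable on $B_1\times(-1,0)$, with $A$ symmetric and $w>0$. Suppose that, for a.a.\ $s$,
\begin{equation}\label{norm}
\begin{gathered}
L^{-1}\le a\le L,\qquad |\partial_sa|+|\dv b|\le L,\qquad L^{-1}wI\le A\le LwI,\\
\|w(s)\|_{12}+\|1/w(s)\|_{12}+\|b(s)\|_2\le L .
\end{gathered}
\end{equation}
Then every bounded continuous weak solution $v\in H^1(B_1\times(-1,0))$ of
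\[
a\,\partial_sv+b\cdot\nabla v-\dv(A\nabla v)=f
\]
satisfies
\[
\osc_{B_{1/4}\times(-s_*/2,0)}v\le(1-\eta)\osc_{B_1\times(-s_*,0)}v+L\sup|f| .
\]
\end{lemma}

\begin{proof}
In this proof constants depend only on $L$. The number $s_*$ is chosen below. Let $v_+$ and $v_-$ be the supremum and the infimum of $v$ over $B_1\times(-s_*,0)$; we may assume that $v_+>v_-$. Fix a nonzero $\zeta_*\in C_c^1(B_{1/2})$ with $0\le\zeta_*\le1$, and consider the measure $d\mathfrak m=a(x,-s_*)\zeta_*^2\,dx$. Replacing $v$ by $-v$ if necessary, we may assume that the function
\[
V=\frac2{v_+-v_-}\Bigl(v-\frac{v_++v_-}2-L(s+s_*)\sup|f|\Bigr)
\]
satisfies
\begin{equation}\label{half}
\mathfrak m\bigl(\{V(\cdot,-s_*)>0\}\bigr)\le\tfrac12\,\mathfrak m(B_1).
\end{equation}
On $B_1\times(-s_*,0)$ we have $V\le1$, and $V$ is a subsolution of the homogeneous equation. It suffices to prove that $V\le1-2\eta$ on $B_{1/4}\times(-s_*/2,0)$.

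For $0\le k<1$ let $V_k=(V-k)^+$. Let $\zeta$ be a Lipschitz cutoff function with $0\le\zeta\le1$ and with support in $B_1$ at each time. We test with $V_k\zeta^2$ and integrate the drift term by parts. This gives
\[
\frac d{ds}\int aV_k^2\zeta^2+\frac1L\int w\,\zeta^2|\nabla V_k|^2
\le\int V_k^2\bigl(\partial_s(a\zeta^2)+\dv(\zeta^2b)+4Lw|\nabla\zeta|^2\bigr).
\]
Since $1+w+|b|$ is bounded in $L^2(B_1)$, it follows that
\begin{equation}\label{energy}
\frac d{ds}\int aV_k^2\zeta^2+\frac1L\int w\,\zeta^2|\nabla V_k|^2
\le C\,Z\,(1-k)^2\,\bigl|\{V(s)>k\}\cap\operatorname{supp}\zeta(s)\bigr|^{1/2},
\end{equation}
where $Z=1+\sup|\nabla\zeta|^2+\sup|\partial_s\zeta|$.

\emph{Propagation in time.} We take $k=0$ and $\zeta=\zeta_*$. By \eqref{half}, \eqref{energy} and the bound on $\partial_sa$,
\[
\int V_0(s)^2\,d\mathfrak m\le\tfrac12\mathfrak m(B_1)+Cs_*\qquad\text{for }-s_*<s<0 .
\]
As $\mathfrak m(B_1)\ge1/C$, we can fix $s_*$ so that the right-hand side is at most $\frac9{16}\mathfrak m(B_1)$. Then $\mathfrak m(\{V(s)>7/8\})\le\frac{36}{49}\mathfrak m(B_1)$, and so
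\begin{equation}\label{fat}
\bigl|\{x\in B_{1/2}:V(x,s)\le7/8\}\bigr|\ge1/C\qquad\text{for }-s_*<s<0 .
\end{equation}

\emph{Smallness of high level sets.} For $j\ge3$ let $k_j=1-2^{-j}$, and let $E_j$ be the subset of $B_{1/2}\times(-s_*,0)$ where $V>k_j$. With a time-independent $\zeta$ equal to $1$ on $B_{1/2}$, inequality \eqref{energy} gives $\iint_{E_j}w|\nabla V|^2\le C4^{-j}$. Thanks to \eqref{fat}, the $L^1$ Poincar\'e inequality applies at each time to $\min\{V_{k_j},2^{-j-1}\}$. Thus
\[
2^{-j-1}|E_{j+1}|\le C\iint_{E_j\setminus E_{j+1}}|\nabla V|
\le C2^{-j}\Bigl(\iint_{E_j\setminus E_{j+1}}\frac1w\Bigr)^{1/2}\le C2^{-j}|E_j\setminus E_{j+1}|^{1/4}.
\]
We take fourth powers and sum over $3\le j<j_*$, where $j_*>3$ is still to be chosen, and find that
\begin{equation}\label{small}
|E_{j_*}|^4\le\frac C{j_*-3}.
\end{equation}

\emph{Iteration.} For $n\ge0$ put
\[
l_n=1-2^{-j_*-1}(1+2^{-n}),\qquad \rho_n=\tfrac14(1+2^{-n}),\qquad s_n=\tfrac12s_*(1+2^{-n}),
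\]
and
\[
y_n(s)=|\{x\in B_{\rho_n}:V(x,s)>l_n\}|,\qquad Y_n=\int_{-s_n}^0y_n(s)^{1/2}\,ds .
\]
Let $\zeta_n$ equal $1$ on $B_{\rho_{n+1}}\times(-s_{n+1},0)$ and vanish outside $B_{\rho_n}\times(-s_n,0]$, with $Z\le C4^n$. By \eqref{energy}, the function $X=V_{l_n}\zeta_n$ satisfies
\[
\sup_s\|X(s)\|_2^2+\iint w|\nabla X|^2\le C\,4^{n-j_*}Y_n .
\]
At each time, the inequalities of Sobolev and H\"older give
\[
\|X\|_{24/5}^2\le C\|\nabla X\|_{24/13}^2\le C\|1/w\|_{12}\int w|\nabla X|^2 .
\]
For $s>-s_{n+1}$, we have $X\ge l_{n+1}-l_n=2^{-j_*-n-2}$ on the set that defines $y_{n+1}(s)$. Hence
\[
\sup_{-s_{n+1}<s<0}y_{n+1}(s)+\int_{-s_{n+1}}^0y_{n+1}(s)^{5/12}\,ds\le C\,16^nY_n ,
\]
with $C$ independent of $j_*$. Since $\frac12=\frac1{12}+\frac5{12}$, we conclude that
\[
Y_{n+1}\le\bigl(C\,16^nY_n\bigr)^{13/12}.
\]
By \cite[Ch.~II, Lemma~5.6]{LSU}, $Y_n\to0$ provided that $Y_0$ lies below a positive threshold depending only on $L$. Now $Y_0\le|E_{j_*}|^{1/2}$, so by \eqref{small} this is the case for some $j_*$ depending only on $L$. Then $V\le1-2^{-j_*-1}$ on $B_{1/4}\times(-s_*/2,0)$, and the lemma holds with $\eta=2^{-j_*-2}$.
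\end{proof}

\step{Conclusion} Let $\omega=1$ in case (i) and $\omega=1+|u|$ in case (ii). In case (ii), we choose $\eps_0$ so that \eqref{flatosc} holds with the $\eps$ of Lemma~\ref{L:weight}; in case (i), we set $r_1=R$. Fix $x_0\in B_R$ and $t_0\le T$. For $r\le r_1$ define
\[
\ell_r(t)=\fint_{B_r(x_0)}\omega(x,t)\,dx .
\]
By Lemmas \ref{L:morrey} and \ref{L:weight} and Jensen's inequality, for a.a.\ $t$ we have
\begin{equation}\label{ellr}
1\le\ell_r(t)\le\frac Cr,\qquad
\fint_{B_r(x_0)}\Bigl(\frac\omega{\ell_r}\Bigr)^{12}+\fint_{B_r(x_0)}\Bigl(\frac{\ell_r}\omega\Bigr)^{12}\le C .
\end{equation}

Cylinders adapted to a weight or to the solution are a standard tool for degenerate parabolic equations \cite{CS,DiB}. Here nothing is known about the dependence of $\ell_r$ on $t$, so we use $\ell_r$ to define a new time variable. We set
\[
y=\frac{x-x_0}r,\qquad s=-\frac1{r^2}\int_t^{t_0}\ell_r(t')\,dt' .
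\]
This change of variables is bi-Lipschitz, and it turns \eqref{interior} into
\[
a\,\partial_sv+\frac{r\,u}{\ell_r}\cdot\nabla_yv-\dv_y\Bigl(\frac A{\ell_r}\nabla_yv\Bigr)=\frac{r^2f}{\ell_r}.
\]
We check \eqref{norm} for $w=\omega/\ell_r$ and $b=ru/\ell_r$. The bounds on $w$ and $1/w$ are those in \eqref{ellr}. By Lemma~\ref{L:morrey}, $\|b\|_2^2\le r^{-1}\int_{B_r(x_0)}|u|^2\le C$. Finally, $\partial_sa=r^2\ell_r^{-1}\dt a$ and $\dv_yb=r^2\ell_r^{-1}\dv u$ are bounded. Hence Lemma~\ref{L:osc} applies, with $L$ independent of $x_0$, $t_0$ and $r$.

Define $t_r<t_0$ and the cylinder $Q_r$ by
\[
\int_{t_r}^{t_0}\ell_r(t)\,dt=s_*r^2,\qquad Q_r=B_r(x_0)\times(t_r,t_0).
\]
To iterate, we must compare the clocks of two concentric balls. For $0<\gamma\le1/4$, Jensen's inequality and \eqref{ellr} give
\[
\ell_{\gamma r}\ge\Bigl(\fint_{B_{\gamma r}(x_0)}\omega^{-12}\Bigr)^{-1/12}
\ge\gamma^{1/4}\Bigl(\fint_{B_r(x_0)}\omega^{-12}\Bigr)^{-1/12}\ge\frac{\gamma^{1/4}}C\,\ell_r .
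\]
Consequently,
\[
\int_{t_{\gamma r}}^{t_0}\ell_r(t)\,dt\le C\gamma^{7/4}s_*r^2\le\tfrac12s_*r^2
\]
once $\gamma$ is fixed small enough. This means that, in the variables $(y,s)$ attached to the radius $r$, the cylinder $Q_{\gamma r}$ lies in $B_{1/4}\times(-s_*/2,0)$. Therefore
\[
\osc_{Q_{\gamma r}}v\le(1-\eta)\osc_{Q_r}v+Cr^2\qquad\text{for }r\le r_1 .
\]
Since $|v|\le M$, iteration yields $\osc_{Q_r}v\le C(r/r_1)^{3\alpha}$ for $r=\gamma^jr_1$, $j\ge0$, with some $\alpha\in(0,1/3)$. By \eqref{ellr}, $t_0-t_r\ge r^3/C$, so that $Q_r$ contains $B_r(x_0)\times(t_0-r^3/C,t_0)$. It follows that
\[
|v(x,t)-v(x_0,t_0)|\le C\,r_1^{-3\alpha}\bigl(|x-x_0|^{3\alpha}+|t-t_0|^\alpha\bigr)
\]
for $x,x_0\in B_R$ and $t\le t_0\le T$. Covering $\Ob$ by finitely many coordinate neighborhoods, we obtain Theorem~\ref{T:ho}.\qed

\begin{thebibliography}{99}

\bibitem{Bear} J. Bear, ``Dynamics of Fluids in Porous Media'', American Elsevier, New York, 1972.

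\bibitem{BFPR} D. Bothe, A. Fischer, M. Pierre, G. Rolland, Global wellposedness for a class of reaction-advection-anisotropic-diffusion systems, {\it J. Evol. Equ.} {\bf 17} (2017) 101--130.

\bibitem{Camp} S. Campanato, Equazioni ellittiche del II ordine e spazi $\mathcal L^{(2,\lambda)}$, {\it Ann. Mat. Pura Appl.} {\bf 69} (1965) 321--381.

\bibitem{CCGR} J. Chadam, X. Chen, R. Gianni, R. Ricci, A reaction infiltration problem: classical solutions, {\it Proc. Edinburgh Math. Soc.} {\bf 40} (1997) 275--291.

\bibitem{CHMOS} J. Chadam, D. Hoff, E. Merino, P. Ortoleva, A. Sen, Reactive infiltration instabilities, {\it IMA J. Appl. Math.} {\bf 36} (1986) 207--221.

\bibitem{CE} Z. Chen, R. Ewing, Mathematical analysis for reservoir models, {\it SIAM J. Math. Anal.} {\bf 30} (1999) 431--453.

\bibitem{CS} F. Chiarenza, R. Serapioni, Degenerate parabolic equations and Harnack inequality, {\it Ann. Mat. Pura Appl.} {\bf 137} (1984) 139--162.

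\bibitem{CDL} Ph. Cl\'ement, C.J. van Duijn, S. Li, On a nonlinear elliptic-parabolic partial differential equation system in a two-dimensional groundwater flow problem, {\it SIAM J. Math. Anal.} {\bf 23} (1992) 836--851.

\bibitem{CGPS} P. Colli, G. Gilardi, P. Podio-Guidugli, J. Sprekels, Well-posedness and long-time behavior for a nonstandard viscous Cahn--Hilliard system, {\it SIAM J. Appl. Math.} {\bf 71} (2011) 1849--1870.

\bibitem{DHP} R. Denk, M. Hieber, J. Pr\"uss, Optimal $L^p$-$L^q$-estimates for parabolic boundary value problems with inhomogeneous data, {\it Math. Z.} {\bf 257} (2007) 193--224.

\bibitem{DiB} E. DiBenedetto, ``Degenerate Parabolic Equations'', Springer, New York, 1993.

\bibitem{Feng} X. Feng, On existence and uniqueness results for a coupled system modeling miscible displacement in porous media, {\it J. Math. Anal. Appl.} {\bf 194} (1995) 883--910.

\bibitem{GKR} S. G\"arttner, P. Knabner, N. Ray, Local existence of strong solutions to micro-macro models for reactive transport in evolving porous media, {\it European J. Appl. Math.} {\bf 35} (2024) 127--154.

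\bibitem{JMV} T. Jin, V. Maz'ya, J. Van Schaftingen, Pathological solutions to elliptic problems in divergence form with continuous coefficients, {\it C. R. Math. Acad. Sci. Paris} {\bf 347} (2009) 773--778.

\bibitem{John} F. John, Quasi-isometric mappings, in ``Seminari 1962/63 di Analisi, Algebra, Geometria e Topologia'', vol.~2, Cremonese, Rome, 1965, 462--473.

\bibitem{LSU} O.A. Lady\v zenskaja, V.A. Solonnikov, N.N. Ural'ceva, ``Linear and Quasilinear Equations of Parabolic Type'', Transl. Math. Monogr. {\bf 23}, Amer. Math. Soc., Providence, 1968.

\bibitem{LS} B. Li, W. Sun, Regularity of the diffusion-dispersion tensor and error analysis of Galerkin FEMs for a porous medium flow, {\it SIAM J. Numer. Anal.} {\bf 53} (2015) 1418--1437.

\bibitem{Lieb} G.M. Lieberman, ``Oblique Derivative Problems for Elliptic Equations'', World Scientific, Hackensack, 2013.

\bibitem{NU} A.I. Nazarov, N.N. Ural'tseva, The Harnack inequality and related properties for solutions of elliptic and parabolic equations with divergence-free lower-order coefficients, {\it St. Petersburg Math. J.} {\bf 23} (2012) 93--115.

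\bibitem{Nir} L. Nirenberg, On elliptic partial differential equations, {\it Ann. Scuola Norm. Sup. Pisa} {\bf 13} (1959) 115--162.

\bibitem{PZB} M.K.R. Panga, M. Ziauddin, V. Balakotaiah, Two-scale continuum model for simulation of wormholes in carbonate acidization, {\it AIChE J.} {\bf 51} (2005) 3231--3248.

\bibitem{Sche} A.E. Scheidegger, General theory of dispersion in porous media, {\it J. Geophys. Res.} {\bf 66} (1961) 3273--3278.

\bibitem{SRFMK} R. Schulz, N. Ray, F. Frank, H.S. Mahato, P. Knabner, Strong solvability up to clogging of an effective diffusion-precipitation model in an evolving porous medium, {\it European J. Appl. Math.} {\bf 28} (2017) 179--207.

\bibitem{SL} C.I. Steefel, A.C. Lasaga, A coupled model for transport of multiple chemical species and kinetic precipitation/dissolution reactions with application to reactive flow in single phase hydrothermal systems, {\it Amer. J. Sci.} {\bf 294} (1994) 529--592.

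\bibitem{Stro} J.-O. Str\"omberg, Bounded mean oscillation with Orlicz norms and duality of Hardy spaces, {\it Indiana Univ. Math. J.} {\bf 28} (1979) 511--544.

\bibitem{Trud} N.S. Trudinger, On the regularity of generalized solutions of linear, non-uniformly elliptic equations, {\it Arch. Rational Mech. Anal.} {\bf 42} (1971) 50--62.

\bibitem{Xu} X. Xu, Global existence of strong solutions to a groundwater flow problem, {\it Z. Angew. Math. Phys.} {\bf 71} (2020); arXiv:1912.03793.

\end{thebibliography}

\end{document}
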